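# SURVIVAL AMONG TRAPS ON INCIPIENT INFINITE CLUSTERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk among random traps on a fractal of spectral dimension $d_s$ is expected to survive up to time $n$ with probability $\exp(-c\,n^{d_s/(d_s+2)})$. For mean-field critical percolation this prediction, which goes back to 1984, gives the exponent $2/5$. We determine the actual decay. On almost every incipient infinite cluster of $\mathbb Z^d$, $d\ge 11$, the survival probability averaged over the traps is $\exp(-\Theta(n^{2/5}(\log n)^{-1/5}))$. The predicted exponent is thus correct, but the power law is not. The correction comes from exceptionally thin parts of the cluster: we show that its smallest balls of radius $r$, within a polynomial distance from the origin, have volume of order $r^2/\log r$. For critical Galton–Watson trees conditioned to survive, with finite variance or with stable offspring tails, we also compute the exact constant, and we prove that the surviving walk travels farther than the free walk.

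## 1 Introduction

The trapping problem asks for the probability that a random walk avoids randomly placed absorbing sites for a long time. On $\mathbb Z^d$, Donsker and Varadhan [9] proved that its logarithm is equivalent to $-c\,n^{d/(d+2)}$. Klafter, Zumofen and Blumen [18] and Webman [27] predicted that on a fractal, $d$ has to be replaced by the spectral dimension $d_s$. This law has been proved up to constants on fractals with uniformly regular geometry: see Pietruska-Pałuba [23] for the Sierpiński gasket, and Gibson [12] and Kumagai and Nakamura [20] for graphs with sub-Gaussian heat kernel bounds. Rau [24] proved it for supercritical percolation clusters.

Critical clusters are the basic physical example of a fractal medium, and they satisfy no such uniform bounds. In the mean-field regime their spectral dimension is $4/3$, as conjectured by Alexander and Orbach [1]: see Kesten [17] and Barlow and Kumagai [2] for trees, and Kozma and Nachmias [19] for high-dimensional lattices. Scaling limits in high dimensions have been obtained recently [4, 5, 28]. These results describe the typical geometry of the cluster, whereas survival turns out to be governed by regions of polynomially small probability. To our knowledge the trapping problem has remained open on critical clusters, even on trees. We solve it here in the mean-field regime.

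We first define the model. Let $G$ be an infinite, connected, locally finite simple graph with a root $o$. We write $\mathrm{dist}$ for its graph distance and $B(x,r)$ for closed balls. Let $(X_k)$ be the simple random walk on $G$, with law $P_x$ when started at $x$. We fix $\nu\in(0,\infty)$ and set
$$S_n=\#\{X_0,\dots,X_n\},\qquad Z_n=Z_n(\nu)=E_o\big[e^{-\nu S_n}\big].$$
If each vertex is a trap with probability $1-e^{-\nu}$, independently, then $Z_n$ is the probability that the walk meets no trap up to time $n$. The graph is kept fixed in this average.

Our first graph is the incipient infinite cluster. Let $\mathbb L$ be either the nearest-neighbour lattice $\mathbb Z^d$ with $d\ge 11$, or a sufficiently spread-out lattice with $d>6$. Critical bond percolation on $\mathbb L$ satisfies
$$c|x-y|^{2-d}\le \mathbf P(x\leftrightarrow y)\le C|x-y|^{2-d},\qquad x\ne y, \tag{1}$$
by [11, 14, 15]. Let $\mathbf P_{\rm IIC}$ be the weak limit of $\mathbf P(\,\cdot\mid 0\leftrightarrow x)$ as $|x|\to\infty$ (see van der Hofstad and Járai [16]; any subsequential limit will do). The *incipient infinite cluster* is the open cluster of $o=0$ under $\mathbf P_{\rm IIC}$.

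**Theorem 1.1** *Let $G$ be the incipient infinite cluster. There are $k_1,k_2\in(0,\infty)$, depending only on $\mathbb L$ and $\nu$, such that $\mathbf P_{\rm IIC}$-a.s., for all large $n$,*
$$k_1\,\frac{n^{2/5}}{(\log n)^{1/5}}\ \le\ -\log Z_n\ \le\ k_2\,\frac{n^{2/5}}{(\log n)^{1/5}} .$$

A typical ball of radius $r$ in this cluster has about $r^2$ vertices. The logarithm in Theorem 1.1 comes from the following result.

**Theorem 1.2** *For any $\kappa>1$ there are $k,K\in(0,\infty)$ such that $\mathbf P_{\rm IIC}$-a.s., for all large integers $r$,*
$$k\,\frac{r^2}{\log r}\ \le\ \min_{x\in B(0,r^\kappa)}\#B(x,r)\ \le\ K\,\frac{r^2}{\log r}.$$

Heuristically, a thin ball of volume $V$ has radius $r\approx\sqrt{V\log V}$ and holds the walk for a time $rV$. Keeping it free of traps costs $e^{-\nu V}$, and staying in it costs $e^{-n/(rV)}$. The two costs balance when $V\approx n^{2/5}(\log n)^{-1/5}$.

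On trees we obtain an exact equivalent. Let $\xi$ be an offspring variable with mean one such that, for some $\gamma\in(1,2]$ and $b\in(0,\infty)$,
$$\psi(u):=\mathbf E\big[(1-u)^\xi\big]-1+u\ \sim\ b\,u^\gamma\qquad(u\to0+). \tag{2}$$
This covers every critical law with variance $\sigma^2\in(0,\infty)$, for which $\gamma=2$ and $b=\sigma^2/2$. Let $\mathcal T$ be the Galton–Watson tree with this offspring law conditioned to survive, also called *Kesten's tree* (see Section 2.2). We set
$$\beta=\frac{\gamma-1}{\gamma},\qquad J=\int_0^1(1-u^2)^{\beta/2}du,\qquad V_n=\frac{n^{\frac{\gamma}{3\gamma-1}}}{(\log n)^{\frac1{3\gamma-1}}}. \tag{3}$$

**Theorem 1.3** *Let $G=\mathcal T$. Almost surely,*
$$\lim_{n\to\infty}\frac{-\log Z_n}{V_n}=\chi(\nu):=(3\gamma-1)\left[\frac{(\gamma-1)(3\gamma-1)}{\gamma}\;b\,\nu^{2\gamma-1}\Big(\frac{J^2}{2\gamma^2}\Big)^{\gamma}\right]^{\frac1{3\gamma-1}}.$$
*In the finite variance case, $\chi(\nu)=5\,(5J^4\sigma^2\nu^3/256)^{1/5}\approx 2.04\,\sigma^{2/5}\nu^{3/5}$.*

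Here $d_s=2\gamma/(2\gamma-1)$ by Croydon and Kumagai [8], so the power of $n$ in $V_n$ is again $d_s/(d_s+2)$. We next consider $Q_n=Z_n^{-1}e^{-\nu S_n}P_o$, which is the law of the walk conditioned to survive.

**Corollary 1.4** *For almost every $\mathcal T$, the following limits hold in $Q_n$-probability:*
$$\frac{S_n}{V_n}\to\frac{2\gamma-1}{3\gamma-1}\,\frac{\chi(\nu)}{\nu},\qquad \frac{\log\max_{k\le n}\mathrm{dist}(o,X_k)}{\log n}\to\frac{\gamma}{3\gamma-1}.$$

The displacement exponent of the free walk is $(\gamma-1)/(2\gamma-1)$, which is smaller (see [8, 17]). In the finite variance case, penalising the range therefore raises this exponent from $1/3$ to $2/5$. Confinement in a ball around the root would give $1/5$.

We rely on several earlier techniques. Duquesne and Wang [10] found the order of the smallest balls in continuum stable trees (see also Croydon [7] for the Brownian tree). They count truncated subtrees above a grid of levels and estimate their masses by Laplace transforms. Lemma 3.2 is a weighted, discrete form of this method, sharp enough to give the constant. Thin levels and lanes, used in Lemma 3.4, are due to Nachmias and Peres [22], and part (i) of that lemma is essentially their Lemma 6.2. Related lower tails in the Euclidean metric were obtained by Chatterjee, Hanson and Sosoe [6]. The coarse graining in Proposition 2.1 is an elementary relative of Sznitman's enlargement of obstacles [26].

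Section 2 reduces the problem to a minimisation over finite sets and recalls what we need on trees and percolation. Section 3 estimates how thin these graphs can be. Section 4 contains the proofs of the results stated above.

## 2 Preliminaries and first results.

The letters $c,C$ denote positive constants that may change from line to line. They may depend on the fixed parameters, but not on $n$ or $r$.

### 2.1 Survival probability and Dirichlet eigenvalues.

For a finitely supported function $f$ and a finite set $A$ of vertices, we set
$$\mathcal E(f)=\sum_{\{x,y\}\text{ edge}}(f(x)-f(y))^2,\qquad \|f\|^2=\sum_x\deg(x)f(x)^2,\qquad \lambda(A)=\min\frac{\mathcal E(f)}{\|f\|^2},$$
where the minimum is over nonzero $f$ supported in $A$, and $\lambda(\emptyset)=\infty$. The kernel of the walk killed outside $A$ is self-adjoint for $\|\cdot\|$. By the Perron–Frobenius theorem its norm is $1-\lambda(A)$, and this is an eigenvalue with a nonnegative eigenfunction. The Cauchy–Schwarz inequality along a geodesic gives
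$$(f(x)-f(y))^2\le \mathrm{dist}(x,y)\,\mathcal E(f). \tag{4}$$
If $G$ is a tree and $\bar x$ is the parent of $x$, then $\|f\|^2=\sum_{x\ne o}(f(x)^2+f(\bar x)^2)$. The triangle inequality then gives
$$\Big|\,\|f\|-\Big(2\sum_{x\neq o}f(x)^2\Big)^{1/2}\Big|\le\mathcal E(f)^{1/2}. \tag{5}$$

For $\kappa\in(0,1]$ we define
$$F_n(\kappa)=\min_{A\subset B(o,n^\kappa)}\big(\nu\#A+n\lambda(A)\big),\qquad Z_{n,\kappa}=E_o\big[e^{-\nu S_n};\,X_0,\dots,X_n\in B(o,n^\kappa)\big].$$
Note that
$$Z_{n,1}=Z_n\qquad\text{and}\qquad Z_n\le Z_{n,\kappa}+e^{-\nu n^\kappa}. \tag{6}$$

**Proposition 2.1** *Assume that for some $D<\infty$ we have $\#B(o,R)\le R^D$ for all $R\ge2$, and that every finite set $A$ spans at most $D\#A$ edges. Let $V=V_n=n^{\kappa_1+o(1)}$, where $0<\kappa_1<1/2$.*

*(i) For any $\kappa\in(0,1]$, $\ \liminf\, (-\log Z_{n,\kappa})/V\ge\liminf F_n(\kappa)/V$.*

*(ii) For any $\kappa\in(0,\kappa_1)$, $\ \limsup\, (-\log Z_n)/V\le\limsup F_n(\kappa)/V$.*

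**Proof:** we start with (ii), and we may assume that its right side is finite. Let $A$ achieve $F_n(\kappa)$, so that $\lambda(A)\to0$. Let $x$ be a maximum point of a nonnegative principal eigenfunction of $A$. The eigenvalue equation gives $P_x(X_0,\dots,X_n\in A)\ge(1-\lambda(A))^n$. We force the walk to follow a geodesic from $o$ to $x$ and then to stay in $A$. With $R=n^\kappa$, this yields
$$Z_n\ge (R+1)^{-DR}\,e^{-\nu(\#A+R)}\,(1-\lambda(A))^n .$$
Since $R\log R=o(V)$, (ii) follows.

To prove (i), fix $0<K<\liminf F_n(\kappa)/V$. Write $B=B(o,n^\kappa)$, let $\mathcal O$ be the set of traps, with law $\mathbb P$, and put $\lambda=\lambda(B\setminus\mathcal O)$. The spectral bound gives $Z_{n,\kappa}\le\|\mathbf 1_B\|\,\mathbb E[e^{-n\lambda}]$, and $\|\mathbf 1_B\|\le n^C$. It is therefore enough to show that $\mathbb E[e^{-n\lambda}]\le e^{-KV+o(V)}$.

The edges with an end in $B$ form a connected graph. Choose a closed walk $x_0,\dots,x_T$ that crosses each of them exactly once in each direction. Then $T\le n^C$. Put $s=\lceil\log^2n\rceil$ and cut $\{0,\dots,T-1\}$ into intervals whose lengths lie between $s$ and $2s$. With an interval $\{i,\dots,j-1\}$ we associate the *piece* $\{x_i,\dots,x_j\}$, and we call it *free* if it contains no trap.

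Any $m$ pieces cross at least $ms/2$ distinct edges, so they cover at least $ms/(2D)$ vertices. Let $m_0=\lceil 2DKV/(\nu s)\rceil$, and note that $(T+1)^{m_0}=e^{o(V)}$. By a union bound, the probability that $m_0$ or more pieces are free is at most $e^{-KV+o(V)}$.

Now suppose that fewer than $m_0$ pieces are free and that $n\lambda\le KV$. Let $U$ be the union of the free pieces. Let $f\ge0$ be a principal eigenfunction of $B\setminus\mathcal O$ with $\|f\|=1$. Then
$$\sum_{i<T}f(x_i)^2=1,\qquad\sum_{i<T}(f(x_{i+1})-f(x_i))^2=2\lambda .$$
On a piece that is not free, $f$ vanishes somewhere. On such a piece, $f^2$ is thus at most $2s$ times the contribution of its interval to the second sum. It follows that $f\le\eta:=2\sqrt{s\lambda}$ on these pieces, and that their intervals contribute at most $8s^2\lambda$ to the first sum. Hence $g=(f-\eta)_+$ is supported in $U\cap B$, it satisfies $\mathcal E(g)\le\lambda$, and
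$$\|g\|\ge\sqrt{1-8s^2\lambda}-\eta\sqrt{2sm_0}=1-o(1),$$
because $s^2\lambda m_0=O(sV^2/n)\to0$. Thus $\lambda\ge(1-\delta_n)\lambda(U\cap B)$ for a deterministic sequence $\delta_n\to0$.

The set $U$ has at most $(T+1)^{m_0}$ possible values, and a value $u$ has probability at most $e^{-\nu\#u}$. Altogether,
$$\mathbb E[e^{-n\lambda}]\le e^{-KV}+e^{-KV+o(V)}+e^{o(V)}e^{-(1-\delta_n)F_n(\kappa)},$$
which proves (i). ∎

### 2.2 Results on Galton–Watson trees.

Let $\tau$ be an unconditioned Galton–Watson tree with offspring $\xi$. We write $\mathrm{ht}$ for the height of a tree, $N_k$ for the size of its generation $k$, and $\tau_y$ for the subtree formed by $y$ and its descendants.

A *bush* $\mathfrak b$ is a tree whose root has $k-1$ children with probability $k\mathbf P(\xi=k)$, each child carrying an independent copy of $\tau$. Kesten's tree $\mathcal T$ consists of a half-line starting at $o$, called the *spine*, with an independent bush rooted at each of its vertices. In any rooted tree, if $z$ is a strict ancestor of $y$, the *bush of $z$ seen from $y$* is the subtree of $z$ with the subtree of the child leading to $y$ removed.

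We use two standard consequences of size-biasing (see [17, 21]). First, if $E$ depends only on generations $0,\dots,k$, then
$$\mathbf P(\mathcal T\in E)=\mathbf E\big[N_k(\tau);\ \tau\in E\big]. \tag{7}$$
Second, let $\mathfrak b_0^y,\dots,\mathfrak b_{k-1}^y$ be the bushes of the strict ancestors of $y$, seen from $y$. For any functional $F\ge0$,
$$\mathbf E\sum_{y\in\tau:\ \mathrm{dist}(o,y)=k}F(\mathfrak b^y_0,\dots,\mathfrak b^y_{k-1},\tau_y)=\mathbf E\,F(\mathfrak b_0,\dots,\mathfrak b_{k-1},\tau), \tag{8}$$
where the arguments on the right are independent and the $\mathfrak b_i$ are bushes.

By convexity, (2) implies $\psi'(u)\sim\gamma bu^{\gamma-1}$. The function $u(\mu)=1-\mathbf E e^{-\mu\#\tau}$ solves $\psi(u)=(e^\mu-1)(1-u)$, so $u(\mu)\sim(\mu/b)^{1/\gamma}$ as $\mu\to0$. Karamata's Tauberian theorem [3] and Slack's theorem [25] give, respectively,
$$\mathbf P(\#\tau>v)\sim c\,v^{-1/\gamma}\qquad\text{and}\qquad\mathbf P(\mathrm{ht}\,\tau\ge q)\sim((\gamma-1)bq)^{-\frac1{\gamma-1}}. \tag{9}$$
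For a bush we have $\mathbf Ee^{-\mu\#\mathfrak b}=e^{-\mu}(1-\psi'(u(\mu)))$ and $\mathbf P(\mathrm{ht}\,\mathfrak b>q)=\psi'(\mathbf P(\mathrm{ht}\,\tau\ge q))$. With $b_1=\gamma b^{1/\gamma}$, we get
$$\varphi(\mu):=-\log\mathbf Ee^{-\mu\#\mathfrak b}\sim b_1\mu^\beta\quad(\mu\to0),\qquad \mathbf P(\mathrm{ht}\,\mathfrak b>q)\le C/q. \tag{10}$$

### 2.3 Results on critical percolation.

Distances, balls and eigenvalues refer here to the graph of open edges. Let $\Delta$ be the degree of $\mathbb L$, and let $\Lambda_R$ be the ball of radius $R$ around $0$ in $\mathbb L$ itself.

Under (1), Theorem 1.2 of Kozma and Nachmias [19] provides $C_0\ge1$ with the following property. For percolation with parameter $p_c(\mathbb L)$ on any subgraph of $\mathbb L$, for any vertex $x$ and any integer $r\ge1$,
$$\mathbf E\#B(x,r)\le C_0r,\qquad\mathbf P(\exists y:\mathrm{dist}(x,y)=r)\le C_0/r. \tag{11}$$
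Taking $r=\lceil\sqrt v\,\rceil$ shows that the size $\zeta$ of the cluster of the origin satisfies
$$\mathbf P(\zeta>v)\le C_1v^{-1/2},\qquad v>0. \tag{12}$$

If an event $E$ depends only on the edges with both ends in $\Lambda_R$, then
$$\mathbf P_{\rm IIC}(E)\le CR^d\,\mathbf P(E). \tag{13}$$
Indeed, if $0\leftrightarrow x$, then some $y\in\Lambda_R$ is joined to $x$ without using these edges. Therefore $\mathbf P(E,\,0\leftrightarrow x)\le\mathbf P(E)\sum_{y\in\Lambda_R}\mathbf P(y\leftrightarrow x)$, and (1) gives (13).

We explore the cluster of a vertex $x$ level by level. *Level $a$* is the set of vertices at distance $a$ from $x$, and $w_a$ is its size. Let $\mathcal F_a$ be generated by the states of the edges of $\mathbb L$ with an end in $B(x,a-1)$. It determines levels $0,\dots,a$. Let $\mathbb L_a$ be the subgraph of $\mathbb L$ induced by the complement of $B(x,a-1)$. Given $\mathcal F_a$, the edges of $\mathbb L_a$ are independent and have their original law. Moreover, level $a+i$ consists of the vertices at open distance $i$ from level $a$ within $\mathbb L_a$.

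## 3 Tail estimates.

### 3.1 Thin parts of Kesten's tree.

To *truncate* a bush at height $q$ is to keep its vertices within distance $q$ of its root. Let $W$ be the total size of $q$ independent bushes truncated at height $q$. By (10), for all $\mu\in[0,1]$ and all integers $q\ge1$,
$$\mathbf Ee^{-\mu W}\le\big(e^{-\varphi(\mu)}+C/q\big)^q\le Ce^{-q\varphi(\mu)}. \tag{14}$$

**Lemma 3.1** *For all $\mu\in[0,1]$, all integers $q,k\ge 1$ and all $v,z\ge1$, the tree $\mathcal T$ satisfies*
$$\mathbf P(\#B(o,2q)\le v)\le Ce^{\mu v-q\varphi(\mu)}\qquad\text{and}\qquad\mathbf P(N_k(\mathcal T)>z)\le Ckz^{1-\gamma}.$$

**Proof:** the ball $B(o,2q)$ contains the truncated bushes of the first $q$ spine vertices, so the first bound follows from (14). Next, $N_k(\mathcal T)-1$ is a sum of $k$ terms distributed as $N_j(\mathfrak b)$, $1\le j\le k$. Since $\mathbf EN_{j-1}(\tau)=1$, we have $1-\mathbf Ee^{-\mu N_j(\mathfrak b)}\le\psi'(\mu)$. Thus $\mathbf E[1-e^{-N_k(\mathcal T)/z}]\le 1/z+k\psi'(1/z)$, which gives the second bound. ∎

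By the second bound and Borel–Cantelli, $\mathcal T$ has polynomial growth almost surely. Hence Proposition 2.1 applies to it.

We now fix the scales. With $V=V_n$ as in (3), we put
$$r=\frac n{V^2},\qquad\theta=\frac{\log n}V,\qquad\kappa_0=\frac{\gamma-1}{3\gamma-1},\qquad\kappa_1=\frac\gamma{3\gamma-1},\qquad h(\kappa)=\frac{\kappa-\kappa_0}{\beta}=\frac\kappa\beta-\kappa_1 .$$
Then $r=n^{\kappa_0+o(1)}$, $V=n^{\kappa_1+o(1)}$ and $r\theta^\beta=\log n$. By (10), for any fixed $t\geq 0$,
$$r\,\varphi(t\theta)=(b_1t^\beta+o(1))\log n. \tag{15}$$
We call a sequence of events *likely* if their probabilities are at least $1-n^{-c}$ for some $c>0$ and all large $n$. In the next two lemmas, $\kappa\in(\kappa_0,1)$ is fixed and $h=h(\kappa)$.

Let $\varepsilon>0$ and $q=\lceil\varepsilon r\rceil$. A vertex $y$ is a *marker* if its generation is a positive multiple of $q$ not exceeding $n^\kappa$, and its subtree has height at least $q$. For $1\le j\le\mathrm{dist}(o,y)/q$, consider the ancestors of $y$ at distances $(j-1)q+1,\dots,jq$ from $y$. The *$j$-th block* of $y$ is the union of their bushes, seen from $y$ and truncated at height $q$. We denote its size by $W_j(y)$.

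**Lemma 3.2** *Fix $\varepsilon,\delta,t>0$ and an integer $m_0$. The following event is likely for $\mathcal T$. For every marker $y$, every $m\le\min(m_0,\mathrm{dist}(o,y)/q)$ and all $t_1,\dots,t_m\in[0,t]$,*
$$\frac1V\sum_{j\le m}t_jW_j(y)\ \ge\ b_1\varepsilon\sum_{j\le m}t_j^\beta-h-\delta. \tag{16}$$

**Proof:** rounding the $t_j$ down to a fine enough finite grid does not increase the left side, and it changes the right side by at most $\delta/4$. So we may fix $m$ and $(t_j)$, provided we replace $\delta$ by $3\delta/4$. Let $E$ be the event that some marker violates the resulting inequality.

If the $W_j(y)$ are replaced by independent copies of $W$, this inequality fails with probability at most $n^{-h-3\delta/4+o(1)}$. This follows from (14), (15) and Markov's inequality applied to $\exp(-\theta\sum t_jW_j)$. Summing over the admissible generations, we deduce from (8) and (9) that
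$$\mathbf P(\tau\in E)\le\frac{n^\kappa}{q}\,Cq^{-\frac1{\gamma-1}}\,n^{-h-3\delta/4+o(1)}=n^{-\frac{\kappa}{\gamma-1}-\frac{3\delta}4+o(1)}.$$
The event $E$ depends only on the generations up to $k=\lfloor n^\kappa\rfloor+q$. Take $z=n^{\kappa/(\gamma-1)+\delta/4}$. By (7) and Lemma 3.1,
$$\mathbf P(\mathcal T\in E)\le Ckz^{1-\gamma}+z\,\mathbf P(\tau\in E)\le n^{-c}.\qquad∎$$

The next lemma goes in the opposite direction. Fix positive numbers $\delta$, $\ell_1,\dots,\ell_k$ and $t_1,\dots,t_k$, and set
$$m_j=\lceil\ell_jr\rceil,\qquad m=\sum_j m_j,\qquad x_j=b_1\beta\,\ell_jt_j^{\beta-1},\qquad I=\frac{b_1}\gamma\sum_j\ell_jt_j^\beta,\qquad H=\lceil2r\log n\rceil.$$
A rooted tree is a *tube* if its height is less than $H$ and it has a vertex $y$ in generation $m$ with the following two properties.

(a) The size of the subtree of $y$ lies in $(\delta V,2\delta V]$.

(b) Starting from the root, split the $m$ strict ancestors of $y$ into consecutive groups of sizes $m_1,\dots,m_k$. The total size $W_j$ of the untruncated bushes of group $j$ satisfies $|W_j/V-x_j|\le\delta$ for each $j$.

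**Lemma 3.3** *If $I<h$, it is likely that the subtree of some vertex of $\mathcal T$ is a tube contained in $B(o,n^\kappa)$.*

**Proof:** we first bound $p_n=\mathbf P(\tau\text{ is a tube})$ from below. Take $m$ independent bushes, grouped as in (b). Tilt the law of each bush of group $j$ by the density $\exp(\varphi(t_j\theta)-t_j\theta\#\mathfrak b)$. By (15), for $u>-t_j$ the tilted expectation of $n^{-uW_j/V}$ equals
$$n^{-b_1\ell_j((t_j+u)^\beta-t_j^\beta)+o(1)}.$$
The limiting exponent has derivative $-x_j$ at $u=0$. By Markov's inequality with small $u$ of either sign, $W_j/V\to x_j$ in tilted probability. Each density is at most $2$ for large $n$. So by (10), all the bushes have height at most $r\log n$ with tilted probability $1-O(1/\log n)$.

We undo the tilt on the event that all the $W_j/V$ are arbitrarily close to the $x_j$. Under the original law, (b) and the height bound thus hold with probability at least
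$$n^{\sum_j(t_jx_j-b_1\ell_jt_j^\beta)-o(1)}=n^{-I-o(1)}.$$
Since $r\ge V^\beta$, (9) gives $\mathbf P(\delta V<\#\tau\le2\delta V,\ \mathrm{ht}\,\tau\le r\log n)\ge cV^{-1/\gamma}$. A tube has at most $CV$ vertices, so at most $C/\delta$ of its vertices in generation $m$ satisfy (a). Therefore (8) yields
$$p_n\ge n^{-I-o(1)}V^{-1/\gamma}=n^{-I-o(1)}H/V .$$

Fix $\eta\in(0,h-I)$ such that $\kappa/\beta-\eta>\kappa$, and put $v=n^{\kappa/\beta-\eta}$. By Lemma 3.1 with $\mu=1/v$, it is likely that $B(o,n^\kappa/2)$ contains at least $v/2$ vertices outside the spine. In that case some residue class of generations modulo $H$ contains at least $v/(2H)$ of them.

Fix a class, and examine its generations up to $n^\kappa/2$ in increasing order. Given the tree and its spine up to one of these generations, the subtrees of its non-spine vertices are independent copies of $\tau$. Which of them are tubes is determined $H$ generations later. Hence
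$$\mathbf 1_{\{\text{no tube found}\}}\,(1-p_n)^{-\#\{\text{vertices examined}\}}$$
is a martingale with mean one. The probability that at least $v/(2H)$ vertices are examined and no tube is found is thus at most $\exp(-p_nv/(2H))$. Since $p_nv/H\ge n^{h-I-\eta-o(1)}$, a union bound over the $H$ classes completes the proof. ∎

### 3.2 Thin parts of critical clusters.

In this subsection $r$ is a large integer and we work under $\mathbf P$. Let $\mathcal S_x(r,M)$ be the event that $\#B(x,r)\le M$ and that some vertex is at distance exactly $r$ from $x$.

**Lemma 3.4** *(i) For all $M>0$, $\ \mathbf P(\mathcal S_x(r,M))\le2\exp(-cr^2/M)$.*

*(ii) For any $K,p>0$ there is $K'<\infty$ such that, for all large $r$,*
$$\mathbf P\Big(\mathcal S_x\big(r,Kr^2/\log r\big)\ \text{ and }\ \lambda(B(x,r))>K'r^{-3}\log r\Big)\le r^{-p}.$$

**Proof:** we explore from $x$ and call level $a$ *thin* if $w_a\le4M/r$. Given an integer $s\ge1$, let $a_1$ be the first thin level not less than $r/2$, and let $a_{j+1}$ be the first thin level not less than $a_j+s$. These are stopping times. Put $k=\lfloor r/(8s)\rfloor$. If $k\geq 1$, then
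$$a_k+s\le r\qquad\text{on }\mathcal S_x(r,M). \tag{17}$$
Otherwise every level in $[r/2,r]$ would either fail to be thin or lie in some $[a_j,a_j+s)$ with $j\le k$. This would force $r/2\le r/4+ks\le3r/8$.

(i) We may assume $M>r$. Take $s=\lceil8C_0M/r\rceil\le9C_0M/r$. By (11), $\mathbf P(w_{a_j+s}>0\mid\mathcal F_{a_j})\le C_0w_{a_j}/s\le1/2$. So (17) gives $\mathbf P(\mathcal S_x(r,M))\le2^{-k}$, as required.

(ii) Take $M=Kr^2/\log r$ and $s=2\lfloor r/(32\log r)\rfloor$. Then $k\ge\log r$, $ks\ge r/16$ and $w_{a_j}\le Cs$. A *$j$-lane* is an open edge between levels $i$ and $i+1$, where $a_j\le i<a_j+s/2$, whose upper end is joined to level $a_j+s$ by an open path avoiding $B(x,i)$. The number $L_j$ of $j$-lanes is $\mathcal F_{a_j+s}$-measurable.

Given $\mathcal F_{i+1}$, each of the at most $\Delta w_{i+1}$ open edges between levels $i$ and $i+1$ is a $j$-lane with probability at most $2C_0/s$, by (11). Using (11) again,
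$$\mathbf E[L_j\mid\mathcal F_{a_j}]\le\Delta\cdot\frac{2C_0}s\cdot w_{a_j}\frac{C_0s}2\le Cs .$$
Call $j$ *good* if $L_j\le K''s$. The probability that fewer than $k/2$ indices $j\le k$ are good is at most $2^k(C/K'')^{k/2}$. This is at most $r^{-p}/2$ if $K''$ is large.

Suppose that $\mathcal S_x(r,M)$ holds and that at least $k/2$ indices are good. For $y$ in the cluster of $x$, let $D_j(y)$ be the least number of $j$-lanes on an open path from $y$ to the complement of $B(x,a_j+s-1)$. Set $f_j=\min(1,2D_j/s)$.

A path from $B(x,a_j)$, stopped on reaching level $a_j+s$, uses a $j$-lane at its last departure from each level $i\in[a_j,a_j+s/2)$. Thus $f_j=1$ on $B(x,r/2)$. By (17), $f_j$ is supported in $B(x,r)$. It changes only across $j$-lanes, and by at most $2/s$ across each. Lanes with different indices are distinct edges. Hence the average $f$ of the $f_j$ over the good indices satisfies
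$$\mathcal E(f)\le\frac2k\cdot\frac{4K''}{s}\le\frac Cr .$$
Finally, by (i), $\|f\|^2\ge\#B(x,\lfloor r/2\rfloor)\ge cr^2/\log r$ outside an event of probability $r^{-p}/2$. ∎

We next show that a large cluster contains a small ball with overwhelming probability. Having a small ball is not a monotone event, and the explored part of the cluster may obstruct its future growth. We deal with both points by comparing the number of small balls with the volume that the cluster actually produces.

**Lemma 3.5** *Let $\kappa>1$ and $R=\lfloor r^\kappa/2\rfloor$, and explore from $0$. There is $K<\infty$ such that, for any $p>0$ and all large $r$,*
$$\mathbf P\Big(w_{2R}>0\ \text{ and }\ \min_{y\in B(0,2R)}\#B(y,r)>Kr^2/\log r\Big)\le r^{-p}.$$

**Proof:** put $M=Kr^2/\log r$. Let $Y_a$ be the number of vertices in levels $a+r+1,\dots,a+2r$. Let $Y'_a$ be the number of these vertices $y$ with $\#B(y,r)\le M$. Both are $\mathcal F_{a+3r}$-measurable.

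*Step 1: first moment.* We claim that, for a constant $C_2$ independent of $K$,
$$\mathbf E[Y'_a\mid\mathcal F_a]\ge\tfrac12\,r^{-C_2/K}\,\mathbf E[Y_a\mid\mathcal F_a]. \tag{18}$$
Condition on $\mathcal F_a$ and fix $y$. Order the self-avoiding paths of $\mathbb L_a$ from level $a$ to $y$, with shorter paths first. Then $y$ is counted in $Y_a$ exactly when the first open path has length in $(r,2r]$.

Fix a path $\Gamma$ of such a length, and condition on its being open. Consider the two events
$$E_1=\{\text{no earlier path is open}\},\qquad E_2=\{\text{the cluster of }\Gamma\text{ in }\mathbb L_a\text{ has at most }M\text{ vertices}\}.$$
Both are decreasing in the remaining edges, so they are positively correlated by Harris's inequality [13]. On $E_1$, the ball $B(y,r)$ lies above level $a$, hence inside the cluster of $\Gamma$ in $\mathbb L_a$. So $y$ is counted in $Y'_a$ on $E_1\cap E_2$. After summing over $\Gamma$ and $y$, it remains to show that $\mathbf P(E_2\mid\mathcal F_a,\Gamma\text{ open})\ge\frac12r^{-C_2/K}$.

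Remove the edges of $\Gamma$ and explore the clusters of its vertices one after another. This shows that the size of the cluster of $\Gamma$ is stochastically dominated by a sum of $3r$ independent copies of $\zeta$. Define $v$ by $\sqrt v=M/(24C_1r)$. By (12), all the copies are at most $v$ with probability at least
$$\exp(-6C_1r/\sqrt v)=r^{-144C_1^2/K}.$$
Given this event, each copy has mean at most $4C_1\sqrt v$, so their sum has mean at most $M/2$. Markov's inequality proves (18).

*Step 2: second moment.* Take two vertices joined to level $a$ by open paths of $\mathbb L_a$ of length at most $2r$. Either the paths are disjoint, or some vertex is joined to level $a$ and to both vertices by three edge-disjoint open paths of length at most $2r$. The BK inequality [13] and (11) give
$$\mathbf E[Y_a^2\mid\mathcal F_a]\le C(r^2w_a^2+r^3w_a)\le Cr^2(w_a+r)^2 .$$
Call level $a$ *fertile* if $Y_a\ge r(w_a+r)/\log^2r$, and let $\pi_a$ be the probability of this event given $\mathcal F_a$. Put $\eta=(\kappa-1)/2$ and fix $K>2C_2/\eta$. Since $Y'_a\le Y_a$, the Cauchy–Schwarz inequality and (18) give, for large $r$,
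$$\mathbf P(Y'_a\ge1\mid\mathcal F_a)\ge c\,r^{-2C_2/K}(\log r)^{-4}\,\pi_a^2\ge r^{-\eta}\pi_a^2. \tag{19}$$

*Step 3: many levels are fertile.* By Lemma 3.4 (i), for $c$ small enough, the probability that $\mathcal S_y(\lfloor r/3\rfloor,cr^2/\log r)$ occurs for some $y\in\Lambda_{2R}$ is at most $r^{-p}/2$. We discard this event and assume that $w_{2R}>0$. For $a<R$, the levels counted in $Y_a$ contain the ball of radius $\lfloor r/3\rfloor$ around any vertex of level $a+\lceil3r/2\rceil$. Thus $Y_a\ge cr^2/\log r$.

We also have $1\le w_i\le r^C$ for $i\le2R$. Concavity of the logarithm and telescoping give
$$\sum_{a<R}\log\frac{Y_a}{rw_a}\ \ge\ \frac1r\sum_{i=r+1}^{2r}\ \sum_{a<R}\big(\log w_{a+i}-\log w_a\big)\ \ge\ -Cr\log r\ \ge\ -R .$$
Each term on the left is at most $C\log r$. So at least $cR/\log r$ of these terms are not less than $-2$. For large $r$ the corresponding levels are fertile, because they satisfy both $Y_a\ge e^{-2}rw_a$ and $Y_a\ge cr^2/\log r$. Consequently, some residue class modulo $3r$ contains at least $u=cR/(r\log r)$ fertile levels $a<R$.

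*Step 4: conclusion.* By (19), for any $t\in(0,1]$,
$$\mathbf E\big[\mathbf 1_{\{Y'_a=0\}}\,e^{t\mathbf 1_{\{a\text{ fertile}\}}}\,\big|\,\mathcal F_a\big]\le1-r^{-\eta}\pi_a^2+2t\pi_a\le1+t^2r^\eta .$$
We multiply these bounds along a residue class, which has at most $R/r$ levels below $R$, and we take $t=ur^{1-\eta}/(2R)$. The probability that the class has at least $u$ fertile levels, while $Y'_a=0$ at all its levels, is at most
$$\exp\big(Rr^{\eta-1}t^2-tu\big)\le\exp\big(-c\,r^\eta/\log^2r\big).$$
A union bound over the $3r$ classes ends the proof. ∎

## 4 Proofs.

### 4.1 Proof of Theorem 1.2.

Fix $\kappa>1$ and let $K$ be given by Lemma 3.5. We consider three bad events:

- the event of Lemma 3.5;
- the union over $x\in\Lambda_{r^\kappa}$ of the events $\mathcal S_x(r,kr^2/\log r)$;
- the union over $x\in\Lambda_{r^\kappa}$ of the events of Lemma 3.4 (ii).

If $k$ is small and $K'$ is large, each has $\mathbf P$-probability at most $r^{-d\kappa-2}$ for large $r$. They depend only on the edges inside $\Lambda_{3r^\kappa}$. By (13) and Borel–Cantelli, $\mathbf P_{\rm IIC}$-a.s. they occur for only finitely many $r$. Since the cluster of $0$ is infinite under $\mathbf P_{\rm IIC}$, this proves the theorem. It also shows that a.s., for all large $r$, there is $x\in B(0,r^\kappa)$ such that
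$$\#B(x,r)\le Kr^2/\log r\qquad\text{and}\qquad\lambda(B(x,r))\le K'r^{-3}\log r. \tag{20}$$
∎

### 4.2 Proof of Theorem 1.1.

Put $V=n^{2/5}(\log n)^{-1/5}$ and $r=\lceil n/V^2\rceil$. Then both $r^2/\log r$ and $nr^{-3}\log r$ are of order $V$, and $r^5\ge n$. The cluster satisfies the assumptions of Proposition 2.1.

**Lower Bound.** Suppose that $A\subset B(0,n)$ satisfies $\nu\#A+n\lambda(A)\le\varepsilon V$. Let $f\ge0$ be a principal eigenfunction of $A$, with maximum $f(x)=1$. For $\varepsilon$ small enough,
$$\mathcal E(f)\le\lambda(A)\,\Delta\,\#A\le\frac{\Delta\varepsilon^2V^2}{\nu n}\le\frac1{4r}.$$
By (4), $f\ge1/2$ on $B(x,r)$, so this ball is contained in $A$. Theorem 1.2 with $\kappa=5$ then gives $\#A\ge cV$ for large $n$. This is a contradiction if $\varepsilon<c\nu$. Hence $F_n(1)\ge\varepsilon V$ for a deterministic $\varepsilon>0$ and all large $n$. We conclude by Proposition 2.1 (i) and (6).

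**Upper Bound.** Let $A$ be the ball given by (20) with $\kappa=3/2$. It lies in $B(0,n^{1/3})$ for large $n$, and $\nu\#A+n\lambda(A)\le CV$. Thus $F_n(1/3)\le CV$, and Proposition 2.1 (ii) completes the proof. ∎

### 4.3 Proof of Theorem 1.3.

We return to the notation of Section 3.1. Given $h>0$, we define positive numbers $t,\ell,\omega$ by
$$\omega=\frac{\gamma h}t=b_1t^{\beta-1}\ell\qquad\text{and}\qquad\frac{J^2}\ell=2\nu\omega^2 . \tag{21}$$
These equations give $t^{2+\beta}=2\nu\gamma^3h^3/(b_1J^2)$. We set
$$\Phi(h)=3\nu\omega-\frac{\nu h}t=(2+\beta)\nu\omega=(3\gamma-1)\left[\frac{b\,\nu^{2\gamma-1}}h\Big(\frac{J^2}{2\gamma^2}\Big)^\gamma\right]^{\frac1{3\gamma-1}}.$$
The function $\Phi$ is continuous and strictly decreasing, and $\Phi(h(\kappa_1))=\chi(\nu)$. We shall prove that almost surely,
$$\lim_{n\to\infty}F_n(\kappa)/V=\Phi(h(\kappa))\qquad\text{for all }\kappa\in(\kappa_0,1). \tag{22}$$
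We first fix $\kappa$ and write $h=h(\kappa)$.

**Lower Bound.** Put $K=\Phi(h)$, and let $\varepsilon,\delta>0$ be small. Recall that $q=\lceil\varepsilon r\rceil$, and choose $m_0$ such that
$$b_1\varepsilon t^\beta m_0>tK/\nu+h+\delta .$$
We work on the event of Lemma 3.2, and we also assume that $\#B(o,q)>KV/\nu$. The latter event is likely, by (15) and Lemma 3.1 with $\mu$ a small multiple of $\theta$.

Let $A\subset B(o,n^\kappa)$ satisfy $\nu\#A+n\lambda(A)\le KV$. If there is no such set, then $F_n(\kappa)>\Phi(h)V$ and we are done. Let $f\ge0$ be a principal eigenfunction of $A$, with maximum $f(x_*)=1$. We set
$$a_1=\frac{\#A}V,\qquad a_2=\frac1V\sum_xf(x)^2,\qquad a_3=r\,\mathcal E(f).$$
Since $\lambda(A)\le KV/n\to0$ and $n=rV^2$, (5) gives
$$\frac{\nu\#A+n\lambda(A)}V\ge(1-o(1))\Big(\nu a_1+\frac{a_3}{2a_2}\Big). \tag{23}$$
As $a_2\le a_1\le K/\nu$, it follows that $a_3\le3K^2/\nu$ for large $n$. By (4), the values of $f$ at two vertices within distance $3q$ then differ by at most
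$$\eta:=(12K^2\varepsilon/\nu)^{1/2}.$$
We take $\varepsilon$ so small that $5\eta<J$.

Because $\#B(o,q)>\#A$, the function $f$ vanishes somewhere in $B(o,q)$. So $f\le\eta$ on $B(o,2q)$, and $x_*$ lies outside this ball. Let $y$ be the ancestor of $x_*$ whose generation is a multiple of $q$ and for which $q\le\mathrm{dist}(y,x_*)<2q$. It is a marker.

Let $g_j$ be the value of $f$ at the ancestor of $y$ at distance $jq$. Then $g_0\ge1-\eta$ and $|g_j-g_{j-1}|\le\eta$. Let $m$ be the first index such that $g_m\le2\eta$, which exists because $f(o)\le\eta$. For $1\le j\le m$ we have
$$0<g_{j-1}-\eta\le f\le g_{j-1}+\eta\qquad\text{on the $j$-th block of }y.$$
The first $m$ blocks are therefore disjoint subsets of $A$. If $m\ge m_0$, then (16) with $t_1=\dots=t_{m_0}=t$ would give $a_1>K/\nu$. Hence $m<m_0$.

We now apply (16) with $t_j=t\alpha_j$, where
$$\alpha_j=\big(1-(g_{j-1}+\eta)^2\big)_+ .$$
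Writing $L=\varepsilon\sum_{j\le m}\alpha_j^\beta$, we get
$$a_1-a_2=\frac1V\sum_{x\in A}(1-f(x)^2)\ \ge\ \frac1V\sum_{j\le m}\alpha_jW_j(y)\ \ge\ b_1t^{\beta-1}L-\frac{h+\delta}t. \tag{24}$$

On the other hand, the edges of the ancestral line of $y$ give $a_3\ge(r/q)\sum_{j\le m}(g_j-g_{j-1})^2$. If $u$ lies between $g_{j-1}$ and $g_j$, then $\alpha_j\ge(1-(u+2\eta)^2)_+$, and these intervals cover $[2\eta,1-\eta]$. By the Cauchy–Schwarz inequality, for large $n$,
$$\sqrt{La_3}\ \ge\ \sqrt{\frac{\varepsilon r}q}\,\sum_{j\le m}\alpha_j^{\beta/2}|g_j-g_{j-1}|\ \ge\ \sqrt{\frac{\varepsilon r}q}\int_{4\eta}^1(1-u^2)^{\beta/2}du\ \ge\ J-5\eta. \tag{25}$$

Put $z=L/\ell>0$. We use $\nu a_2+a_3/(2a_2)\ge\sqrt{2\nu a_3}$, then (24), (25) and (21), and finally $z+2z^{-1/2}\ge3$:
$$\begin{aligned}\nu a_1+\frac{a_3}{2a_2}&\ \ge\ \nu(a_1-a_2)+\sqrt{2\nu a_3}\\ &\ \ge\ \nu\omega\Big(z+2\Big(1-\frac{5\eta}J\Big)z^{-1/2}\Big)-\frac{\nu(h+\delta)}t\\ &\ \ge\ 3\nu\omega\Big(1-\frac{5\eta}J\Big)-\frac{\nu(h+\delta)}t .\end{aligned}$$
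The last expression tends to $\Phi(h)$ as $\varepsilon,\delta\to0$. By (23), the event $\{F_n(\kappa)/V\ge\Phi(h)-\delta'\}$ is thus likely for any $\delta'>0$.

**Upper Bound.** Take $h'\in(0,h)$, and now let $t,\ell,\omega$ be given by (21) with $h'$ in place of $h$. For $1\le j\le k$ we set
$$\alpha_j=1-\Big(\frac{j-1}k\Big)^2,\qquad t_j=t\alpha_j,\qquad\ell_j=\frac{\ell}{kJ}\,\alpha_j^{-\beta/2}.$$
In the notation of Lemma 3.3, this gives $x_j=\frac{\beta\omega}{kJ}\alpha_j^{\beta/2-1}$. Integration by parts shows that $\int_0^1(1-u^2)^{\beta/2-1}du=(1+\beta)J/\beta$. Left Riemann sums of monotone integrable functions that are finite at $0$ converge to their integrals. Hence, as $k\to\infty$,
$$I\to h',\qquad\sum_jx_j\to(1+\beta)\omega,\qquad\sum_j(1-\alpha_j)x_j\to\omega,\qquad\sum_j\frac1{k^2\ell_j}\to\frac{J^2}\ell=2\nu\omega^2. \tag{26}$$
Fix $k$ so large that $I<h$, and then a small $\delta>0$. By Lemma 3.3, it is likely that $B(o,n^\kappa)$ contains a tube $A$ which is the whole subtree of a vertex. Let $y$ be its distinguished vertex.

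We define a test function $f$, equal to $0$ outside $A$ and at the root of $A$. Along the path from this root to $y$, it increases linearly by $1/k$ over each successive stretch of $m_1,\dots,m_k$ edges. It is constant on each bush, and it equals $1$ on the subtree of $y$. Then
$$\frac{\#A}V\le\sum_jx_j+(k+2)\delta,\qquad\frac1V\sum_xf(x)^2\ge\sum_j(1-\alpha_j)(x_j-\delta),\qquad r\,\mathcal E(f)\le\sum_j\frac1{k^2\ell_j}.$$
By (5), $\|f\|^2\sim2\sum_xf(x)^2$. We bound $\lambda(A)$ by $\mathcal E(f)/\|f\|^2$. By (26), as $n\to\infty$, then $\delta\to0$ and then $k\to\infty$, the resulting bound on $(\nu\#A+n\lambda(A))/V$ tends to
$$\nu(1+\beta)\omega+\frac{2\nu\omega^2}{2\omega}=\Phi(h').$$
Since $h'<h$ is arbitrary, the event $\{F_n(\kappa)/V\le\Phi(h)+\delta'\}$ is likely for any $\delta'>0$.

**End of the proof.** Let $n_i=\lfloor e^{\sqrt i}\rfloor$. Then $n_{i+1}/n_i\to1$, and $\sum_in_i^{-c}<\infty$ for every $c>0$. By Borel–Cantelli, a.s. the limit in (22) holds along $(n_i)$ for all rational $\kappa\in(\kappa_0,1)$. If $\kappa'<\kappa<\kappa''$ and $n_i\le n\le n_{i+1}$ with $i$ large, then
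$$F_{n_i}(\kappa'')\le F_n(\kappa)\le F_{n_{i+1}}(\kappa').$$
The continuity of $\Phi$ now gives (22).

For $\kappa\in(\kappa_1,1)$, Proposition 2.1 (i) and (6) give $\liminf(-\log Z_n)/V\ge\Phi(h(\kappa))$. For $\kappa\in(\kappa_0,\kappa_1)$, Proposition 2.1 (ii) gives $\limsup(-\log Z_n)/V\le\Phi(h(\kappa))$. Letting $\kappa\to\kappa_1$ in both bounds proves the theorem. ∎

### 4.4 Proof of Corollary 1.4.

Almost surely, Theorem 1.3 holds simultaneously for $\nu$ and for $\nu\pm\varepsilon$, for all rational $\varepsilon\in(0,\nu)$. For any $a>0$,
$$Q_n(S_n\ge aV)\le e^{-\varepsilon aV}\frac{Z_n(\nu-\varepsilon)}{Z_n(\nu)},\qquad Q_n(S_n\le aV)\le e^{\varepsilon aV}\frac{Z_n(\nu+\varepsilon)}{Z_n(\nu)}.$$
For $\varepsilon$ small, the first bound tends to $0$ if $a>\chi'(\nu)$, and the second if $a<\chi'(\nu)$. Since $\chi'(\nu)=\frac{2\gamma-1}{3\gamma-1}\chi(\nu)/\nu$, this gives the first limit.

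We have $\max_{k\le n}\mathrm{dist}(o,X_k)\le S_n$, which gives the upper bound in the second limit. For the lower bound, let $\kappa\in(\kappa_0,\kappa_1)$. By Proposition 2.1 (i), (22) and Theorem 1.3,
$$Q_n\Big(\max_{k\le n}\mathrm{dist}(o,X_k)\le n^\kappa\Big)=\frac{Z_{n,\kappa}}{Z_n}\le\exp\Big(-\big(\Phi(h(\kappa))-\Phi(h(\kappa_1))-o(1)\big)V\Big).$$
The right side tends to $0$ because $\Phi$ is strictly decreasing. ∎
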